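\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{var}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{\bf Risk Dominance in Large Samples\\ over a Continuum of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations from one regular parametric model can be replaced by $n$ observations from another, simultaneously in all decision problems. The exchange rate is the smallest ratio of the logarithms of their Hellinger transforms. Below this rate, a single garbling matches every procedure, for every nonnegative loss and at every parameter value, up to a factor that tends to one. Above it, the ratio of Bayes risks grows exponentially in a fixed decision problem. Likelihood ratios may be unbounded, and the two models need not be related in any way.

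For bounded models, we show that all probabilities can be reproduced with vanishing relative error up to a second rate, which also involves R\'enyi divergences of order above one. For arbitrary compact state spaces, we compute the growth rate of the worst-case risk ratio and characterize the additive divergences compatible with it.
\end{abstract}

\section{Introduction}

A statistician who can sample from either of two models $P=(P_\theta)$ and $Q=(Q_\theta)$ would like to know their exchange rate: how many observations from $Q$ can one observation from $P$ replace? The classical efficiencies of Pitman, Chernoff and Bahadur each answer this question for one kind of problem, and their answers differ. Blackwell (1951) proposed a comparison that is valid for all decision problems, and asked how it behaves under repeated sampling.

For finitely many states the generic answer is now known. Mu, Pomatto, Strack and Tamuz (2021) proved that with two states, Blackwell dominance in large samples is decided by R\'enyi divergences. Farooq, Fritz, Haapasalo and Tomamichel (2024) and Haapasalo (2026) proved the corresponding results for any finite number of states.

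Most statistical models have a continuum of states, and there the two standard comparisons lie at opposite extremes. Exact Blackwell dominance is too rigid: no number of Gaussian observations dominates even one Cauchy observation with the same location parameter (\S\ref{sec:examples}). Le Cam's (1964) deficiency allows a small additive error in the risk. But risks themselves become small in large samples, often exponentially so. A vanishing deficiency therefore does not prevent the error probabilities under one model from being exponentially larger than under the other.

We compare \emph{ratios} of risks, uniformly over losses, procedures and states. Equivalently, we ask for exact Blackwell dominance once the sample from $P$ is supplemented by a vanishing chance of being told the state. Our main result (Theorem~\ref{thm:main}) is that for regular parametric models the exchange rate in this sense is
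\[
 \inf_\mu\frac{H_P(\mu)}{H_Q(\mu)},\qquad\text{where}\quad
 H_P(\mu)=-\log\int\exp\Big(\int\log p_\theta(x)\dd\mu(\theta)\Big)\dd x
\]
and $\mu$ ranges over probability measures on the state space. The transition is sharp: below this rate the worst-case risk ratio tends to one, and above it the ratio grows exponentially. Thus one family of elementary decision problems controls all others, on the local, moderate deviation and large deviation scales at once.

The proof has two ingredients. The first is an explicit garbling: having seen the sample $x$, draw a sample $y$ with density proportional to $\min_\theta q_\theta(y)/p_\theta(x)$. A minimax argument bounds its performance in terms of Hellinger transforms. The second is a localization around a preliminary estimate of the state. It removes the polynomial factors that come with large deviation bounds, and lets us treat typical samples by a Gaussian coupling.

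The same method gives three further results. Theorem~\ref{thm:exponent} finds the exponential growth rate of the risk ratio for any compact state space, including nonparametric ones. Theorem~\ref{thm:two} shows that, for bounded models, the full R\'enyi order decides when every probability can be reproduced up to a factor $1+o(1)$. This is the counterpart of the theorem of Mu et al.\ for a continuum of states. Theorem~\ref{thm:additive} characterizes the additive divergences that respect risk ratios.

Definitions are in \S\ref{sec:model}, and the results are stated in \S\ref{sec:results} and \S\ref{sec:additive}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}, and related work is discussed in \S\ref{sec:lit}. The appendix contains the remaining proofs.

\section{Model}\label{sec:model}

\subsection{Statistical Experiments}

The state space $\Theta$ is a compact metric space, and $\Delta(\Theta)$ is the set of Borel probability measures on it, with the weak topology. An \emph{experiment} $P$ is a family of probability densities $p_\theta(x)$ with respect to a $\sigma$-finite measure on a Polish signal space. We assume that $p_\theta(x)$ is positive and continuous in $\theta$ for every $x$, and write
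\[
 \ell_x(\theta)=\log p_\theta(x),\qquad \bar p(x)=\max_\theta p_\theta(x).
\]
Signals of a second experiment $Q$ are denoted by $y$, with $\ell_y(\theta)=\log q_\theta(y)$. The experiment $P^n$ consists of $n$ independent observations from $P$. We use the following conditions.

\begin{itemize}
\item $P$ is \emph{continuous} if $\int(1+\max\ell_x-\min\ell_x)\,\bar p(x)\dd x<\infty$.
\item $P$ is \emph{regular} if $\Theta\subset\R^d$ is convex with nonempty interior, each $\ell_x$ is in $C^2(\Theta)$, and $\int M(x)^2\bar p(x)\dd x<\infty$, where $M(x)=1+\max_\Theta(|\nabla\ell_x|+\|\nabla^2\ell_x\|)$.
\item A regular $P$ is \emph{identified} if the measures $P_\theta$ are distinct and the Fisher information $I_P(\theta)$ is positive definite for all $\theta$.
\item A regular $P$ is \emph{bounded} if the functions $\ell_x$, modulo constants, lie in a compact subset of $C^2(\Theta)$.
\end{itemize}

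Regular experiments are continuous. They include exponential families on compact convex bodies inside the natural parameter space, the Gaussian, logistic and Student location-scale families on such bodies, and all positive $C^2$ models with finitely many signals.

Write $D(\cdot\|\cdot)$ for the Kullback-Leibler divergence, and $D_P(\theta,\theta')=D(P_\theta\|P_{\theta'})$. For regular $P$, dominated convergence shows that $D_P$ and $I_P$ are continuous, that the score has mean zero, and that, uniformly on $\Theta$,
\begin{equation}\label{eq:fisher}
 D_P(\theta,\theta')=\tfrac12(\theta'-\theta)^\top I_P(\theta)(\theta'-\theta)+o(|\theta'-\theta|^2).
\end{equation}
If $P$ is also identified, then $D_P(\theta,\theta')\ge c|\theta-\theta'|^2$ for some $c>0$.

\subsection{The Risk Ratio}

A \emph{garbling} is a Markov kernel $K$ from the signals of $P$ to those of $Q$. The experiment $P$ Blackwell dominates $Q$ if $KP_\theta=Q_\theta$ for some garbling and all $\theta$.

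\begin{definition}
The \emph{risk ratio} of $P$ relative to $Q$ is
\[
 \kappa(P,Q)=\inf\{c\ge1:\ \text{some garbling $K$ satisfies } KP_\theta\le c\,Q_\theta\text{ for all }\theta\}.
\]
We say that $P$ \emph{dominates $Q$ in risk at rate $r$} if $\kappa(P^n,Q^{\lfloor rn\rfloor})\to1$.
\end{definition}

The inequality is between measures, so it applies to all events, however rare. It has two interpretations.

First, consider any decision problem with a nonnegative loss, and any procedure based on $Q$. Applying the procedure to the output of $K$ gives a procedure based on $P$ whose risk is at most $c$ times as large, in every state. The same $K$ serves for all losses and procedures.

Second, the inequality says that $Q_\theta=c^{-1}KP_\theta+(1-c^{-1})Q'_\theta$ for some probability measures $Q'_\theta$. So it holds for some $K$ exactly when $Q$ is Blackwell dominated by the experiment that reveals the state with probability $1-c^{-1}$ and otherwise performs $P$.

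\subsection{Hellinger and R\'enyi Divergences}

For $\mu\in\Delta(\Theta)$, the \emph{Hellinger divergence} and the associated \emph{tilted density} are
\[
 H_P(\mu)=-\log\int\exp\Big(\int\ell_x\dd\mu\Big)\dd x,\qquad
 p_\mu(x)=\exp\Big(\int\ell_x\dd\mu+H_P(\mu)\Big).
\]
Thus $e^{-H_P}$ is the Hellinger transform (Torgersen, 1991). For continuous $P$, the function $H_P$ is nonnegative and continuous on $\Delta(\Theta)$, and $p_\mu\le C\bar p$ with $C$ independent of $\mu$.

For a state $\theta_0$ and a finite positive measure $\nu$ on $\Theta$, define
\[
 R_P(\theta_0,\nu)=\log\E_{\theta_0}\exp\Big(-\int\big(\ell_x(\theta)-\ell_x(\theta_0)\big)\dd\nu(\theta)\Big).
\]
Both $H$ and $R$ add over independent experiments and decrease under garbling. The quantities $H_P((1-t)\delta_\theta+t\delta_{\theta'})/t$ and $R_P(\theta,t\delta_{\theta'})/t$ are the R\'enyi divergences of $P_\theta$ from $P_{\theta'}$ of orders $1-t$ and $1+t$. Letting $t\to0$ in the first, and then using \eqref{eq:fisher}, we see that for regular experiments
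\begin{equation}\label{eq:implied}
 H_P\ge rH_Q\quad\Longrightarrow\quad D_P\ge rD_Q\quad\Longrightarrow\quad I_P-rI_Q\text{ is positive semidefinite.}
\end{equation}

\section{Characterization of Risk Dominance in Large Samples}\label{sec:results}

Let
\[
 \rho(P,Q)=\inf_{\mu\in\Delta(\Theta)}\frac{H_P(\mu)}{H_Q(\mu)}.
\]
Here and below, infima of ratios are taken over arguments with a positive denominator.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be regular experiments, with $P$ identified. Then $\rho(P,Q)>0$, and the following hold.
\begin{enumerate}
\item If $0<r<\rho(P,Q)$, then $P$ dominates $Q$ in risk at rate $r$.
\item If $r>\rho(P,Q)$, there is a decision problem with a nonnegative loss and a finitely supported prior in which the Bayes risk of $P^n$, divided by that of $Q^{\lfloor rn\rfloor}$, grows exponentially in $n$.
\end{enumerate}
\end{theorem}

In particular, unless $\rho(P,Q)=1$, a large sample from $P$ is as good as an equally large sample from $Q$ for all purposes if and only if $\rho(P,Q)>1$.

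The theorem also shows that a weak comparison implies a strong one. Suppose that in each fixed Bayesian problem, $P^n$ does at most subexponentially worse than $Q^{\lfloor rn\rfloor}$. Then at every smaller rate it does worse by at most a factor $1+o(1)$, uniformly over all problems and states. This includes problems that change with $n$, such as tests against local alternatives or at shrinking levels.

\subsection{Examples}\label{sec:examples}

When $P$ is an exponential family in its natural parameter, the infimum reduces to pairs of states.

\begin{proposition}\label{prop:exp}
Let $P$ and $Q$ be regular, with $p_\theta(x)=p(x)\exp(\theta\cdot T(x)-\Lambda(\theta))$. Then
\[
 \rho(P,Q)=\inf_{\theta,\theta'}\frac{D_P(\theta,\theta')}{D_Q(\theta,\theta')}.
\]
\end{proposition}

\begin{proof}
The inequality $\le$ follows from \eqref{eq:implied}. If $\bar\theta$ is the mean of $\mu$, then $H_P(\mu)=\int\Lambda\dd\mu-\Lambda(\bar\theta)=\int D_P(\bar\theta,\theta)\dd\mu$. Jensen's inequality under $Q_{\bar\theta}$ gives $H_Q(\mu)\le\int D_Q(\bar\theta,\theta)\dd\mu$.
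\end{proof}

\paragraph{Example 1.} Let $\Theta$ be an interval, and let $P$ and $Q$ be the standard Gaussian and Cauchy location families. Then $D_P=(\theta-\theta')^2/2$ and $D_Q=\log(1+(\theta-\theta')^2/4)$ (Chyzak and Nielsen, 2019), so $\rho(P,Q)=2$. Hence $n$ Gaussian observations can replace $(2-\eps)n$ Cauchy observations in every decision problem.

Exact dominance fails at all sample sizes. Under any garbling of $P^n$, the probability of an event extends to an entire function of $\theta$. The probability $\frac12-\frac1\pi\arctan\theta$ that a Cauchy observation is negative does not.

\paragraph{Example 2.} In general, neither Fisher information nor Kullback-Leibler divergence determines the rate. Let $\Theta=[-1,1]$, let $P_\theta$ be the planar Gaussian with mean $(\theta,N\theta^2)$ and identity covariance, and let $Q_\theta(\pm1)=(1\pm s\theta)/2$ with $0<s<1$. Since
\[
 D_P(\theta,\theta')=\tfrac12(\theta-\theta')^2\big(1+N^2(\theta+\theta')^2\big),
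\]
the infimum of $D_P/D_Q$ converges as $N\to\infty$ to its infimum along $\theta'=-\theta$, which is $1/(s\operatorname{artanh}s)$. The uniform measure on $\{-1,1\}$ shows that $\rho(P,Q)\le-1/\log(1-s^2)$ for every $N$, and this is strictly smaller.

\subsection{The Growth Rate of the Risk Ratio}

On the exponential scale we need no smoothness, identifiability or finite dimension.

\begin{theorem}\label{thm:exponent}
Let $P$ and $Q$ be continuous experiments on a compact metric space $\Theta$. For every $r>0$,
\[
 \lim_{n\to\infty}\frac1n\log\kappa(P^n,Q^{\lfloor rn\rfloor})=\max_{\mu\in\Delta(\Theta)}\big[rH_Q(\mu)-H_P(\mu)\big].
\]
\end{theorem}

So $\kappa(P^n,Q^n)=e^{o(n)}$ if and only if $H_P\ge H_Q$, with no exceptional cases. The theorem applies, for instance, when the state is an unknown density in a H\"older ball of densities on $[0,1]$ that are uniformly bounded away from zero.

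\subsection{Two-Sided Approximation and the R\'enyi Order}

Dominance in risk allows the garbling to produce some rare samples much less often than $Q$ would. To exclude this, let $\bar\kappa(P,Q)$ be the infimum of the numbers $c$ for which some garbling satisfies
\[
 c^{-1}Q_\theta\le KP_\theta\le c\,Q_\theta\qquad\text{for all }\theta.
\]
The additional requirement is measured by the divergences of order above one. Let
\[
 \bar\rho(P,Q)=\min\Big\{\rho(P,Q),\ \inf_{\theta_0,\nu}\frac{R_P(\theta_0,\nu)}{R_Q(\theta_0,\nu)}\Big\}.
\]

\begin{theorem}\label{thm:two}
Let $P$ and $Q$ be bounded regular experiments, with $P$ identified. If $0<r<\bar\rho(P,Q)$, then $\bar\kappa(P^n,Q^{\lfloor rn\rfloor})\to1$. If $r>\bar\rho(P,Q)$, then $\bar\kappa(P^n,Q^{\lfloor rn\rfloor})$ grows at least exponentially.
\end{theorem}

\section{A Characterization of Additive Divergences}\label{sec:additive}

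Call a real function $\Psi$ on the continuous experiments over $\Theta$ \emph{additive} if $\Psi(P\otimes Q)=\Psi(P)+\Psi(Q)$, where $P\otimes Q$ is the independent product. Call it \emph{risk monotone} if
\[
 \Psi(Q)\le\Psi(P)+\log\kappa(P,Q)\qquad\text{for all }P,Q.
\]
This is a quantitative data processing inequality. If $\Psi$ is a price of information, it says that a chance $\eps$ of learning the state raises the price of what can be simulated by at most $-\log(1-\eps)$.

\begin{theorem}\label{thm:additive}
Let $\Theta$ be a compact metric space. A function $\Psi$ is additive and risk monotone if and only if there is a probability measure $\pi$ on $\Delta(\Theta)$ such that
\[
 \Psi(P)=\int H_P(\mu)\dd\pi(\mu)\qquad\text{for every continuous experiment }P.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove necessity in \S\ref{sec:nec} and collect preliminary estimates in \S\ref{sec:prelim}. In \S\ref{sec:envelope} and \S\ref{sec:local} we construct a garbling that attains a bounded risk ratio near a given state. In \S\ref{sec:typical} we construct a second one that attains a ratio near one on typical samples. The two are combined in \S\ref{sec:finish}.

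The letters $c,C$ denote positive constants that do not depend on the sample size, the sample or the states. Distances between distributions on a finite set are in the $\ell^1$ norm.

\subsection{Hellinger Transforms Are Bayes Risks}\label{sec:nec}

Let $\mu$ be a finitely supported prior. An action is a function $a$ on its support with $\int a\dd\mu=0$, and the loss is $e^{a(\theta)}$. By the inequality between arithmetic and geometric means,
\[
 \min_a\int e^{a(\theta)}p_\theta(x)\dd\mu(\theta)=\exp\int\ell_x\dd\mu .
\]
The Bayes risk of $P$ is therefore $e^{-H_P(\mu)}$. This is the many-state form of the decision problems used by Mu et al.\ (2021). Finitely supported measures are dense in $\Delta(\Theta)$, so we obtain part (ii) of the theorem. We also obtain, for continuous experiments,
\begin{equation}\label{eq:lower}
 \log\kappa(P,Q)\ge\max_\mu\,[H_Q(\mu)-H_P(\mu)].
\end{equation}

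\subsection{Preliminary Estimates}\label{sec:prelim}

The next three lemmas are proved in Appendix~\ref{app:prelim}. A \emph{finite coarsening} of $P$ reports the cell of a finite partition that contains the signal. For $\Theta\subset\R^d$, let $\var(\mu)=\int|\theta-\bar\theta|^2\dd\mu$, where $\bar\theta$ is the mean of $\mu$.

\begin{lemma}\label{lem:coarse}
Let $\eps>0$.
\begin{enumerate}
\item A continuous $P$ has a finite coarsening $P'$ with $H_{P'}\ge H_P-\eps$.
\item If $P$ is regular, then $H_P\le C\var$. If it is also identified, then $H_P\ge c\var$, and $P$ has a regular, identified finite coarsening $P'$ with $H_{P'}\ge(1-\eps)H_P$.
\end{enumerate}
\end{lemma}

Part (ii) shows that $\rho(P,Q)>0$.

\begin{lemma}\label{lem:lln}
Let $f$ be a measurable map from the signals of a continuous experiment $Q$ to a separable Banach space. Let $y_1,\dots,y_m$ be i.i.d.\ with a density at most $C_0\bar q$, and put $\Sigma_m=\sum_i(f(y_i)-\E f)$. The following hold uniformly over such densities.
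\begin{enumerate}
\item If $\int\|f\|\bar q<\infty$, then $\E\|\Sigma_m\|=o(m)$.
\item If $\int\|f\|^2\bar q<\infty$, then $\E(\|\Sigma_m\|-\eps m)_+=O(1)$ for each $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:types}
Let $\sigma$ be the empirical distribution of $n$ independent draws from a distribution $\pi$ on a fixed finite set. For each $t<1$, the expectation $\E\exp(tnD(\sigma\|\pi))$ is bounded, uniformly in $n$ and in $\pi$ bounded away from zero.
\end{lemma}

\subsection{The Lower Envelope Garbling}\label{sec:envelope}

In this subsection $Q$ is only assumed to be continuous. Fix a state $\theta_0$. For $\mu\in\Delta(\Theta)$, let $\E_\mu$ refer to a sample $y=(y_1,\dots,y_m)$ drawn i.i.d.\ from $q_\mu$. Let $S(\theta)$ be the log-likelihood ratio $\sum_i(\ell_{y_i}(\theta)-\ell_{y_i}(\theta_0))$ minus its $\E_\mu$-expectation. For $b\in C(\Theta)$, define
\[
 \Gamma_m(b)=\sup_\mu\ \E_\mu\max_\theta\big[-S(\theta)-b(\theta)\big].
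\]

\begin{lemma}\label{lem:envelope}
For all $g,b\in C(\Theta)$,
\[
 \log\int\min_\theta\big[q^m_\theta(y)\,e^{b(\theta)-g(\theta)}\big]\dd y\ \ge\ \min_\mu\Big[-mH_Q(\mu)-\int g\dd\mu\Big]-\Gamma_m(b).
\]
\end{lemma}

\begin{proof}
Let $\mu$ minimize the continuous function $F(\mu)=-mH_Q(\mu)-\int g\dd\mu$. The derivative of $F$ at $\mu$ in the direction of $\delta_\theta-\mu$ is
\[
 a(\theta)=m\,\E_\mu\Big[\ell_{y_1}(\theta)-\int\ell_{y_1}\dd\mu\Big]-g(\theta)+\int g\dd\mu .
\]
Differentiation under the integral is justified because $Q$ is continuous. By minimality, $a(\theta)\ge0$ for all $\theta$. The definition of $q_\mu$ gives
\[
 \log\frac{q_\theta^m(y)e^{-g(\theta)}}{q_\mu^m(y)}=F(\mu)+a(\theta)+S(\theta)-\int S\dd\mu .
\]
The integral in the statement is therefore at least
\[
 e^{F(\mu)}\,\E_\mu\exp\Big(\min_\theta[S(\theta)+b(\theta)]-\int S\dd\mu\Big).
\]
Apply Jensen's inequality, and use $\E_\mu\int S\dd\mu=0$.
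\end{proof}

Now let $P$ have a finite signal space $\Omega$. For $x\in\Omega^n$, define a garbling by the density
\begin{equation}\label{eq:K0}
 K_0(y\mid x)=\frac1{Z(x)}\min_\theta\frac{e^{2b(\theta)}q_\theta^m(y)}{p_\theta^n(x)},
\end{equation}
where $Z(x)$ is the normalizing constant. For a function $\varphi:\Omega^n\to[0,1]$, let $K_0(\varphi P_\theta^n)$ be the measure with density $\sum_x\varphi(x)p_\theta^n(x)K_0(y\mid x)$. Bounding the minimum by its value at $\theta$ gives
\begin{equation}\label{eq:K0bound}
 K_0(\varphi P_\theta^n)\le e^{2b(\theta)}\Big(\sum_x\frac{\varphi(x)}{Z(x)}\Big)Q_\theta^m\qquad\text{for all }\theta.
\end{equation}
Lemma~\ref{lem:envelope}, applied with $g(\theta)=\log p_\theta^n(x)-b(\theta)$, gives
\begin{equation}\label{eq:Z}
 \frac1{Z(x)}\le e^{\Gamma_m(b)}\max_\mu\ p_\mu^n(x)\exp\Big(mH_Q(\mu)-nH_P(\mu)-\int b\dd\mu\Big).
\end{equation}

\subsection{Localization}\label{sec:local}

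In this subsection and the next, $P$ is regular and identified with a finite signal space $\Omega$, $Q$ is regular, $H_P\ge rH_Q$, and $m=\lfloor rn\rfloor$. Fix $\delta>0$. Given a state $\theta_0$, write
\[
 h=\sqrt n\,(\theta-\theta_0),\qquad w(\theta)=e^{2\delta|h|^2}.
\]
We allow an error factor $w(\theta)$ in state $\theta$. In the end $\theta_0$ will be an estimate of $\theta$, and this factor will average to nearly one.

\begin{lemma}\label{lem:dump}
There are constants $C,\beta>0$, which may depend on $\delta$, with the following property. For all $n$ and $\theta_0$, some garbling $K_0$ satisfies
\[
 K_0(\varphi P_\theta^n)\le C\,(\E_{\theta_0}\varphi)^\beta\,w(\theta)\,Q_\theta^m
 \qquad\text{for all $\theta$ and all }\varphi:\Omega^n\to[0,1].
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:K0} with $b=\delta|h|^2$. Let $\|\nabla^2S\|$ denote the maximum over $\Theta$ of the norm of the Hessian of $S$. By Taylor's theorem,
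\[
 \max_\theta[-S(\theta)-b(\theta)]\le\frac{|\nabla S(\theta_0)|^2}{2\delta n}+\frac{\operatorname{diam}(\Theta)^2}{2}\big(\|\nabla^2S\|-\delta n\big)_+ .
\]
The first term has bounded expectation because $q_\mu\le C\bar q$ and $Q$ is regular. So does the second, by Lemma~\ref{lem:lln}(ii). Hence $\Gamma_m(b)\le C$.

Let $\sigma$ be the empirical distribution of $x$, and put $v(\mu)=\int|\theta-\theta_0|^2\dd\mu$. Since $mH_Q\le nH_P$, inequality \eqref{eq:Z} yields
\[
 W(x):=\frac1{Z(x)p_{\theta_0}^n(x)}\le C\max_\mu\exp\Big(n\big[D(\sigma\|p_{\theta_0})-D(\sigma\|p_\mu)-\delta v(\mu)\big]\Big).
\]
The finitely many functions $\ell_x$ are Lipschitz, so $\|p_\mu-p_{\theta_0}\|^2\le Cv(\mu)$. Pinsker's inequality and the triangle inequality give
\[
 D(\sigma\|p_\mu)+\delta v(\mu)\ge c\|\sigma-p_{\theta_0}\|^2\ge\gamma D(\sigma\|p_{\theta_0})
\]
for some constant $\gamma\in(0,1)$. The last step uses that $p_{\theta_0}$ is bounded away from zero. Thus $W\le C\exp((1-\gamma)nD(\sigma\|p_{\theta_0}))$.

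Since $(1-\gamma)(1+\gamma)<1$, Lemma~\ref{lem:types} shows that $\E_{\theta_0}W^{1+\gamma}\le C$. By H\"older's inequality,
\[
 \sum_x\frac{\varphi(x)}{Z(x)}=\E_{\theta_0}[\varphi W]\le C(\E_{\theta_0}\varphi)^{\gamma/(1+\gamma)}.
\]
The lemma follows from \eqref{eq:K0bound}.
\end{proof}

\subsection{Typical Samples}\label{sec:typical}

A \emph{partial garbling} is a kernel of total mass at most one at each signal. Part (iii) of the next lemma is needed only for Theorem~\ref{thm:two}.

\begin{lemma}\label{lem:typical}
Let $\eta,\bar h>0$. For all large $n$ and all $\theta_0$, there are a set $G$ of $Q$-samples and a partial garbling $K_1$ with values in $G$ such that:
\begin{enumerate}
\item $Q_{\theta_0}^m(G)\ge1-\eta$, and $K_1P_{\theta_0}^n$ has mass at least $1-\eta$;
\item $K_1P_\theta^n\le(1+\eta)w(\theta)Q_\theta^m$ for all $\theta$;
\item $K_1P_\theta^n\ge(1-\eta)Q_\theta^m$ on subsets of $G$, whenever $|h|\le\bar h$.
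\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, it suffices to argue along a sequence of sample sizes on which $\theta_0$ converges to some $\theta_*$. Let $X\sim P_{\theta_0}^n$ and $Y\sim Q_{\theta_0}^m$. Let $L_\theta^P$ and $L_\theta^Q$ be their likelihood ratios against $\theta_0$, and let $\Delta_X$ and $\Delta_Y$ be their scores at $\theta_0$, divided by $\sqrt n$. Taylor's theorem and Lemma~\ref{lem:lln}(i), applied to the Hessians, give
\begin{equation}\label{eq:lan}
\begin{aligned}
 \log L_\theta^P&=-nD_P(\theta_0,\theta)+h\cdot\Delta_X+o_p(1)|h|^2,\\
 \log L_\theta^Q&=-mD_Q(\theta_0,\theta)+h\cdot\Delta_Y+o_p(1)|h|^2,
\end{aligned}
\end{equation}
where the $o_p(1)$ terms are uniform over all $\theta\in\Theta$. By Lindeberg's theorem, $\Delta_X$ and $\Delta_Y$ converge in law to $N(0,I_P(\theta_*))$ and $N(0,rI_Q(\theta_*))$.

By \eqref{eq:implied}, the matrix $\Sigma=I_P(\theta_*)-rI_Q(\theta_*)$ is positive semidefinite. Let $\xi\sim N(0,\Sigma)$ be independent of $Y$. Then $\Delta_X$ and $\Delta_Y+\xi$ have the same limit law. We can therefore couple $X$ with $(Y,\xi)$ so that $\Delta_X-\Delta_Y-\xi\to0$ in probability (Strassen, 1965).

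Put $d_n(\theta)=nD_P(\theta_0,\theta)-mD_Q(\theta_0,\theta)$. This is nonnegative by \eqref{eq:implied}. By \eqref{eq:fisher}, it equals $\frac12h^\top\Sigma h+o(1)$ uniformly for bounded $h$.

Fix $\eps>0$. By \eqref{eq:lan}, there are a number $N$ and a sequence $\eta_n\to0$ such that the event $A$ defined by
\[
 |\xi|\le N,\qquad\Big|\log\frac{L_\theta^P}{L_\theta^Q}-h\cdot\xi+d_n(\theta)\Big|\le\eta_n(1+|h|^2)\quad\text{for all }\theta
\]
has probability at least $1-\eps$ for large $n$. Define
\[
 G=\{y:\ \mathbb P(A^c\mid Y=y)\le\sqrt\eps\},\qquad K_1(B\mid x)=\mathbb P(A,\ Y\in B\cap G\mid X=x).
\]
By Markov's inequality, (i) holds if $\eps$ is small.

The density of $K_1P_\theta^n$ with respect to $Q_\theta^m$ is $\mathbf 1_G\,\E[\mathbf 1_AL_\theta^P/L_\theta^Q\mid Y]$. Because $\xi$ is independent of $Y$, this is at most
\[
 \exp\Big(\eta_n(1+|h|^2)-d_n(\theta)+\min\big\{\tfrac12h^\top\Sigma h,\ N|h|\big\}\Big).
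\]
For $|h|\le N/\delta$ the bound is at most $1+o(1)$. For $|h|\ge N/\delta$ it is at most $e^{\eta_n}w(\theta)$ once $\eta_n\le\delta$. This proves (ii).

For $|h|\le\bar h$, the density on $G$ is at least $(1-o(1))\,\E[\mathbf 1_Ae^{h\cdot\xi-h^\top\Sigma h/2}\mid Y]$. Without the indicator, this expectation equals one. By the Cauchy-Schwarz inequality, the indicator lowers it by at most $C\eps^{1/4}$, where $C$ depends only on $\bar h$ and $\Sigma$. This proves (iii).
\end{proof}

\subsection{The Hellinger Order Implies Dominance in Risk}\label{sec:finish}

We first combine the two garblings. In the setting of \S\ref{sec:local}, let $\varphi(x)$ be the mass that $K_1$ leaves unassigned at $x$, so that $\E_{\theta_0}\varphi\le\eta$. Then $K=K_1+\varphi K_0$ is a garbling, and
\[
 KP_\theta^n\le(1+\eta+C\eta^\beta)\,w(\theta)Q_\theta^m .
\]
The constants $C$ and $\beta$ do not depend on $\eta$. Hence, for any $\delta,\eta>0$, all large $n$ and all $\theta_0$, there is a garbling $K_{\theta_0}$ with
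\begin{equation}\label{eq:local}
 K_{\theta_0}P_\theta^n\le(1+\eta)\,e^{2\delta n|\theta-\theta_0|^2}Q_\theta^{\lfloor rn\rfloor}\qquad\text{for all }\theta.
\end{equation}

Now let $P$, $Q$ and $r$ be as in part (i) of the theorem, and choose $r_1$ with $r<r_1<\rho(P,Q)$. By Lemma~\ref{lem:coarse}, we may replace $P$ by a regular, identified finite coarsening for which $H_P\ge r_1H_Q$. Choose $\eps>0$ with $(1-2\eps)r_1>r$. Split the sample into $k=\lceil\eps n\rceil$ preliminary observations and $n_1=n-k$ main observations.

Let $\sigma$ be the empirical distribution of the preliminary observations. Choose an interior point $\hat\theta$ of $\Theta$ that minimizes $\|\sigma-p_{\hat\theta}\|$ to within $k^{-1/2}$. Since
\[
 c|\theta-\theta'|^2\le D_P(\theta,\theta')\le C\|p_\theta-p_{\theta'}\|^2,
\]
we have $|\hat\theta-\theta|\le C(\|\sigma-p_\theta\|+k^{-1/2})$. Hoeffding's inequality then gives constants $c_1,C_1$ such that
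\begin{equation}\label{eq:estimator}
 \E_\theta\exp\big(c_1k|\hat\theta-\theta|^2\big)\le C_1\qquad\text{for all $\theta$ and $k$}.
\end{equation}
The estimator takes finitely many values, so no measurability question arises.

Apply $K_{\hat\theta}$ from \eqref{eq:local}, with $n_1$ and $r_1$ in place of $n$ and $r$, to the main observations. Keep the first $\lfloor rn\rfloor$ outputs. The two parts of the sample are independent, so the resulting garbling satisfies
\[
 KP_\theta^n\le(1+\eta)\,\E_\theta\big[e^{2\delta n|\hat\theta-\theta|^2}\big]\,Q_\theta^{\lfloor rn\rfloor}
 \le(1+\eta)\,C_1^{2\delta/(c_1\eps)}\,Q_\theta^{\lfloor rn\rfloor}.
\]
The last step follows from \eqref{eq:estimator} and Jensen's inequality, provided $2\delta\le c_1\eps$. The constants $c_1,C_1,\eps$ do not depend on $\delta$ or $\eta$, which are arbitrarily small. Thus $\kappa(P^n,Q^{\lfloor rn\rfloor})\to1$. \qed

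\section{Discussion and Related Literature}\label{sec:lit}

\paragraph{Finitely Many States.} Our starting point is the two-state theorem of Mu et al.\ (2021). Farooq et al.\ (2024) treat finitely many states and signals, and Haapasalo (2026) allows general signal spaces with bounded likelihood ratios. Both use separation theorems for preordered semirings. For finite $\Theta$, the functions $H$ and $R$ are, up to normalization, their multivariate R\'enyi divergences. Liu (2026) and Balsubramani (2026) show that the conditions originally conjectured by Mu et al.\ do not suffice for three states.

Verhagen, Tomamichel and Haapasalo (2024) allow varying supports, again with finitely many states. They find that the relevant part of the R\'enyi family depends on the support pattern. This is the closest precedent we know for the absence of orders above one from Theorem~\ref{thm:main}. These papers obtain exact dominance, which we do not. Example 1 shows that exact dominance is unavailable for general regular models.

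\paragraph{Asymptotic Decision Theory.} Additive approximations of regular models are governed by Fisher information (Le Cam, 1986). Sample splitting and the local Gaussian comparison in \S\ref{sec:typical} are standard devices of that theory. Puhalskii and Spokoiny (1998) develop a large deviation analogue of it, with bounds on logarithmic risks.

Chernoff (1952), Bahadur (1967) and Moscarini and Smith (2002) compare error exponents or payoffs in given problems. Theorem~\ref{thm:main} is uniform over problems, and it controls the risk itself rather than its exponent. Lemma~\ref{lem:envelope} is a form of Cram\'er's change of measure, and the garbling \eqref{eq:K0} resembles the normalized maximum likelihood of Shtarkov (1987).

\paragraph{Additive Divergences.} Integral representations for finitely many states are due to Mu et al.\ (2021), Haapasalo (2025, 2026) and Balsubramani (2026). Theorem~\ref{thm:additive} assumes a stronger monotonicity axiom than they do, and covers every compact state space. Its functional analytic step follows Mu et al.

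\paragraph{Open Questions.} We do not determine whether the risk ratio tends to one at the critical rate $r=\rho(P,Q)$. There Theorem~\ref{thm:exponent} shows only that it is subexponential. Our proof gives no explicit speed of convergence below the critical rate. Noncompact state spaces, supports that vary with the state, and the two-sided comparison of unbounded models are not covered.

\appendix
\bigskip
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proofs of Lemmas~\ref{lem:coarse}, \ref{lem:lln} and \ref{lem:types}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Take an increasing sequence of finite partitions that generates the Borel sets, and ignore null cells. Let $P_j$ be the corresponding coarsenings.

(i) With respect to the finite measure $\bar p\dd x$, the densities of $P_j$ are conditional expectations of the bounded $C(\Theta)$-valued function $x\mapsto p_\cdot(x)/\bar p(x)$. They converge to it in norm almost everywhere. The limit is a positive function of $\theta$, so bounded convergence gives $H_{P_j}(\mu)\uparrow H_P(\mu)$ for each $\mu$. The convergence is uniform by Dini's theorem.

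(ii) Let $\bar\theta$ be the mean of $\mu$, and put $z(x)=\int\ell_x\dd\mu-\ell_x(\bar\theta)$. Taylor's theorem gives $|z(x)|\le M(x)\var(\mu)/2$. Also,
\[
 p_{\bar\theta}\,|e^z-1-z|\le\tfrac12z^2\,p_{\bar\theta}\max\{1,e^z\}\le\tfrac12z^2\bar p .
\]
Since $e^{-H_P(\mu)}=\E_{\bar\theta}e^z$, it follows that
\begin{equation}\label{eq:smallvar}
 H_P(\mu)=\int D_P(\bar\theta,\theta)\dd\mu(\theta)+O(\var(\mu)^2).
\end{equation}
This gives $H_P\le C\var$. If $P$ is identified, it also gives $H_P\ge c\var$ when the variance is small. For the remaining $\mu$, the same bound follows from compactness, because $H_P$ vanishes only at point masses.

Each $P_j$ is regular, by dominated convergence. Martingale convergence gives $I_{P_j}\uparrow I_P$ and $D_{P_j}\uparrow D_P$, and Dini's theorem makes both limits uniform. Choose $j$ with $I_{P_j}\ge(1-\eps/4)I_P$. By \eqref{eq:fisher}, $D_{P_j}\ge(1-\eps/2)D_P$ near the diagonal. Away from the diagonal $D_P$ is bounded below, so after increasing $j$ this inequality holds everywhere. In particular, $P_j$ is identified (we may assume $\eps<1$).

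Applying \eqref{eq:smallvar} to $P$ and $P_j$, we find $v_0>0$ such that $H_{P_j}\ge(1-\eps)H_P$ whenever $\var(\mu)\le v_0$. Increasing $j$ preserves this. For $\var(\mu)\ge v_0$ we have $H_P\ge cv_0$, so the inequality holds for large $j$ by part (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Choose a simple function $g$ such that $e=\|f-g\|$ satisfies $C_0\int e\,\bar q\le\eps/4$. Put $T_1=\|\sum_i(g(y_i)-\E g)\|$. Since $g$ takes finitely many values, $\E T_1^2=O(m)$. We have
\[
 \|\Sigma_m\|\le T_1+\sum_ie(y_i)+m\,\E e .
\]
Taking expectations proves (i), as $\eps$ is arbitrary. In case (ii), the same bound gives $\|\Sigma_m\|\le\eps m/2+T$, where $T=T_1+|\sum_i(e(y_i)-\E e)|$ satisfies $\E T^2=O(m)$. Finally, $(T-\eps m/2)_+\le T^2/(2\eps m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
Let the set have $s+1$ elements. The probability of the empirical distribution $\sigma$ is $e^{-nD(\sigma\|\pi)}a_n(\sigma)$, where $a_n(\sigma)\le1$ is its probability under sampling from $\sigma$ itself. If $\sigma\ge\pi/2$, Stirling's formula gives $a_n(\sigma)\le Cn^{-s/2}$. By Pinsker's inequality, these $\sigma$ contribute at most
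\[
 Cn^{-s/2}\sum_\sigma e^{-(1-t)n\|\sigma-\pi\|^2/2}=O(1).
\]
The others number at most $(n+1)^s$, and each satisfies $D(\sigma\|\pi)\ge c$. Their contribution is exponentially small.
\end{proof}

\section{Proof of Theorem~\ref{thm:exponent}}

The lower bound follows from \eqref{eq:lower} and additivity. For the upper bound, Lemma~\ref{lem:coarse}(i) lets us assume that $P$ has a finite signal space $\Omega$, at an arbitrarily small cost in the exponent.

Use the garbling \eqref{eq:K0} with $b=0$ and $m=\lfloor rn\rfloor$. Lemma~\ref{lem:lln}(i) gives $\Gamma_m(0)=o(n)$. Moreover, $\sum_x\max_\mu p_\mu^n(x)\le(n+1)^{|\Omega|}$. Indeed, $p_\mu^n(x)\le\sigma^n(x)$ when $x$ has empirical distribution $\sigma$, so each empirical distribution contributes at most one. Now \eqref{eq:K0bound} with $\varphi=1$ and \eqref{eq:Z} give
\[
 \log\kappa(P^n,Q^m)\le n\max_\mu[rH_Q(\mu)-H_P(\mu)]+o(n).\qed
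\]

\section{Proof of Theorem~\ref{thm:two}}

If $c^{-1}Q_\theta^m\le KP_\theta^n\le cQ_\theta^m$ for all $\theta$, then for finitely supported $\nu$,
\[
 mR_Q(\theta_0,\nu)\le nR_P(\theta_0,\nu)+(1+2\nu(\Theta))\log c .
\]
Such $\nu$ are weakly dense, and $R$ is continuous in $\nu$ for bounded experiments. Together with \eqref{eq:lower}, this proves the second claim.

For the first claim we must also produce the atypical samples of $Q$, in the right amounts. Fix $\theta_0$, and write $u_x=\ell_x-\ell_x(\theta_0)$ and $u_y=\ell_y-\ell_y(\theta_0)$. We abbreviate $R_P(\theta_0,\nu)$ to $R_P(\nu)$, and put
\[
 a=\int(\theta-\theta_0)\dd\nu,\qquad v=\int|\theta-\theta_0|^2\dd\nu,\qquad \omega(\nu)=v+\min\{|a|,|a|^2\}.
\]

\subsection{Coarsening}

We first show that
\begin{equation}\label{eq:Rlower}
 R_P(\nu)\ge c\,\omega(\nu).
\end{equation}
Jensen's inequality gives $R_P(\nu)\ge\int D_P(\theta_0,\theta)\dd\nu\ge cv$. Taylor's theorem gives $R_P(\nu)\ge\log\E_{\theta_0}e^{-a\cdot\nabla u_x(\theta_0)}-Cv$. The score is bounded, centered and uniformly nondegenerate. So the logarithm is at least $c|a|^2$ for $|a|\le1$, and by convexity at least $c|a|$ for $|a|\ge1$. A suitable convex combination of the two lower bounds yields \eqref{eq:Rlower}.

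Next, partition the signals of a bounded experiment into finitely many cells, on each of which the log-likelihoods, modulo constants, have $C^2$ diameter at most $\eps_0$. Let $u'_x$ be the log-likelihood ratio of the cell containing $x$. The residual $u_x-u'_x$ is minus the logarithm of an average of $e^{u_{\tilde x}-u_x}$ over signals $\tilde x$ in the cell, so its $C^2$ norm is at most $C\eps_0$. Its gradient $s(x)$ at $\theta_0$ is a conditional score, and has mean zero given the cell. Thus
\begin{equation}\label{eq:residual}
 \int(u_x-u'_x)\dd\nu=a\cdot s(x)+O(\eps_0v),\qquad|s(x)|\le C\eps_0 .
\end{equation}
Conditioning on the cell and using Hoeffding's lemma, we get $R_P\le R_{P'}+C\eps_0\,\omega$ for the coarsening $P'$.

Combine this with \eqref{eq:Rlower} and Lemma~\ref{lem:coarse}, taking a common refinement of the partitions. We may then assume that $P$ has a finite signal space $\Omega$, and that $H_P\ge r'H_Q$ and $R_P\ge r'R_Q$ for some $r'>r$. We keep the notation $m,h,w,L^P,L^Q$ of \S\ref{sec:local} and \S\ref{sec:typical}.

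\subsection{Producing a Given Sample}

\begin{lemma}\label{lem:fill}
Let $\delta,\eta,\bar h>0$. There are $C,\gamma>0$ such that, for all large $n$ and all interior $\theta_0$, there exist functions $f_y:\Omega^n\to[0,\infty)$, measurable in the $Q$-sample $y$, with the following properties:
\begin{enumerate}
\item $B(y)=\max_xf_y(x)$ satisfies $\E_{\theta_0}B(Y)^{1+\gamma}\le C$;
\item $\E_{\theta_0}[f_y(X)L_\theta^P(X)]\le(1+\eta)w(\theta)L_\theta^Q(y)$ for all $\theta$ and $y$;
\item $\E_{\theta_0}[f_y(X)L_\theta^P(X)]\ge(1-\eta)L_\theta^Q(y)$ for all $y$, whenever $|h|\le\bar h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps>0$ and $r''$ with $r<r''<(1-2\eps)r'$. Split $x=(x',x'')$ into blocks of lengths $n'$ and $n''=\lceil\eps n\rceil$, and put $m'=r''n$. By \eqref{eq:Rlower}, there is $c_0>0$ such that for large $n$,
\begin{equation}\label{eq:margin}
 n'R_P(\nu)\ge m'R_Q(\nu)+c_0n\,\omega(\nu)\qquad\text{for all }\nu.
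\end{equation}

\emph{Step 1: a distribution for the first block.} Let $U(\theta)=\log L_\theta^Q(y)$. Let $J(y)$ be the minimum of $n'D(\sigma\|p_{\theta_0})$ over distributions $\sigma$ on $\Omega$ that satisfy $n'\E_\sigma u_x\le U$ on $\Theta$. The minimax theorem and the Gibbs variational formula give
\[
 J(y)=\sup_\nu\Big[-\int U\dd\nu-n'R_P(\nu)\Big].
\]
To bound this, let $Q'$ be a coarsening of $Q$ as in \eqref{eq:residual}, with $\eps_0$ small relative to $c_0$. Write $\pi=Q'_{\theta_0}$. Let $\tau$ be the empirical distribution of the cells of $y$, and let $\Xi=\sum_is(y_i)$. Then $|\Xi|\le c_0n$ and
\[
 -\int U\dd\nu\le-m\int\E_\tau u'\dd\nu+|a||\Xi|+c_0nv .
\]
Put $\tau'=\pi+(m/m')(\tau-\pi)$. Since $\E_\pi u'\le0$, we have $m\E_\tau u'\ge m'\E_{\tau'}u'$. The Gibbs inequality and $R_{Q'}\le R_Q$ therefore give
\[
 -m\int\E_\tau u'\dd\nu\le m'D(\tau'\|\pi)+m'R_Q(\nu).
\]
The function $D(\cdot\|\pi)$ is strongly convex and at most $C\|\cdot-\pi\|^2$, and $m/m'\le r/r''<1$. Hence $m'D(\tau'\|\pi)\le(1-\gamma_0)mD(\tau\|\pi)$ for a constant $\gamma_0>0$. Using \eqref{eq:margin} and maximizing over $|a|$, we conclude that
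\[
 J(y)\le(1-\gamma_0)\,mD(\tau\|\pi)+\frac{|\Xi|^2}{4c_0n}.
\]
In particular $J(y)$ is finite. Its minimizer $\sigma$ is unique, and hence measurable in $y$.

Under $\theta_0$, and given the cells, $\Xi$ is a sum of independent centered vectors of norm at most $C\eps_0$. For small $\eps_0$, Hoeffding's inequality bounds the conditional expectation of $\exp(|\Xi|^2/(c_0n))$ by a constant. Choose $\gamma\in(0,1)$ with $(1+\gamma)^2(1-\gamma_0)<1$. Lemma~\ref{lem:types} then gives
\begin{equation}\label{eq:Jmoment}
 \E_{\theta_0}\exp\big((1+\gamma)^2J(Y)\big)\le C.
\end{equation}

\emph{Step 2: drawing the first block.} The inequality $t\log^2t\le(t-1)^2$ and Pinsker's inequality show that $\log(\sigma/p_{\theta_0})$ has variance at most $CD(\sigma\|p_{\theta_0})$ under $\sigma$. By Chebyshev's inequality, the following two properties hold together with $\sigma^{n'}$-probability at least $1/2$: the empirical distribution of $x'$ is within $C/\sqrt n$ of $\sigma$, and
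\[
 \log\frac{\sigma^{n'}(x')}{p_{\theta_0}^{n'}(x')}\le(1+\gamma)J(y)+C .
\]
Condition $\sigma^{n'}$ on this event, and let $f'(x')$ be the resulting density with respect to $P_{\theta_0}^{n'}$. Then $f'\le Ce^{(1+\gamma)J(y)}$.

For $x'$ in this event, consider the part of the log-likelihood that remains to be produced:
\[
 V=U-\log L^P(x')=\big(U-n'\E_\sigma u_x\big)+\big(n'\E_\sigma u_x-\log L^P(x')\big).
\]
The first term is nonnegative and vanishes at the interior point $\theta_0$. So it has zero gradient and a positive semidefinite Hessian there. After division by $n$, it lies in a fixed compact subset of $C^2(\Theta)$. The second term also vanishes at $\theta_0$, and lies in such a set after division by $\sqrt n$. It follows that
\[
 V\ge-C|h|\ \text{ on }\Theta,\qquad V=\zeta\cdot h+\tfrac12h^\top Ah+o(1)\ \text{ for bounded }h.
\]
Here $(\zeta,A)$ ranges over a fixed compact set, $A$ is positive semidefinite, and the error is uniform in $y$, $x'$ and $\theta_0$.

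\emph{Step 3: the second block.} Let $\Delta$ be the score of $x''$ at $\theta_0$, divided by $\sqrt n$, and let $\Sigma=\eps I_P(\theta_0)$. As in \eqref{eq:lan}, there are $\eta_n\to0$ such that, with probability tending to one,
\begin{equation}\label{eq:second}
 \big|\log L_\theta^P(x'')+n''D_P(\theta_0,\theta)-h\cdot\Delta\big|\le\eta_n|h|^2\qquad\text{for all }\theta.
\end{equation}
Let $f''$ be zero unless $|\Delta|\le N$ and \eqref{eq:second} holds. In that case, let it be the ratio of the $N(\zeta,A+\Sigma)$ density to the $N(0,\Sigma)$ density, evaluated at $\Delta$. Then $f''\le C_N$. By the central limit theorem,
\[
 \E_{\theta_0}[f''L_\theta^P(x'')]=\E\big[\mathbf 1\{|\tilde\Delta|\le N\}\,e^{h\cdot\tilde\Delta-h^\top\Sigma h/2}\big]+o(1),\qquad\tilde\Delta\sim N(\zeta,A+\Sigma).
\]
By compactness, the error is uniform in $\theta_0$, $\zeta$, $A$ and bounded $h$. Without the indicator, the expectation on the right is $\exp(\zeta\cdot h+\frac12h^\top Ah)$.

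Choose $N$ so large that the indicator lowers this by a factor no worse than $1-\eta/2$ when $|h|\le\bar h$. Then, for large $n$, the left side is at least $(1-\eta)e^V$ for $|h|\le\bar h$. It is at most $(1+\eta)e^V$ on any fixed bounded set of $h$. For all $h$, inequality \eqref{eq:second} bounds it by $C_Ne^{N|h|+\delta|h|^2}$. Since $V\ge-C|h|$, this is at most $w(\theta)e^V$ outside a fixed bounded set.

Put $f_y=f'f''$. Averaging these bounds over $x'$, and using $L_\theta^P(x')e^{V(\theta)}=L_\theta^Q(y)$, proves (ii) and (iii). Part (i) follows from \eqref{eq:Jmoment}.
\end{proof}

\subsection{Completing the Proof}

Fix $\delta,\eta,\bar h$ and an interior $\theta_0$. Take $K_0$ from Lemma~\ref{lem:dump} and $f_y$ from Lemma~\ref{lem:fill}. Take $K_1$ and $G$ from Lemma~\ref{lem:typical}, applied with a parameter $\eta_1\le\eta$ to be chosen below. Define
\[
 K_2(\mathrm dy\mid x)=\mathbf 1_{G^c}(y)\,f_y(x)\,Q_{\theta_0}^m(\mathrm dy).
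\]
By H\"older's inequality, its mass at each $x$ is at most $\eta_2=C\eta_1^{\gamma/(1+\gamma)}$. So $(1-\eta_2)K_1+K_2$ is a partial garbling when $\eta_1$ is small. Its unassigned mass $\varphi$ satisfies $\E_{\theta_0}\varphi\le\eta_1+\eta_2$. Put
\[
 K_{\theta_0}=(1-\eta_2)K_1+K_2+\varphi K_0 .
\]
Use Lemma~\ref{lem:typical} on $G$, Lemma~\ref{lem:fill} on $G^c$, and Lemma~\ref{lem:dump} for the last term. If $\eta_1$ is small enough, then for all large $n$,
\[
 K_{\theta_0}P_\theta^n\le(1+2\eta)w(\theta)Q_\theta^m\ \text{ for all }\theta,\qquad
 K_{\theta_0}P_\theta^n\ge(1-2\eta)Q_\theta^m\ \text{ for }|h|\le\bar h .
\]
This construction works at every rate below $r'$. Now split the sample and set $\theta_0=\hat\theta$, as in \S\ref{sec:finish}. The upper bound is averaged exactly as there. The lower bound is multiplied by the probability that $|h|\le\bar h$. By \eqref{eq:estimator}, this probability tends to one as $\bar h\to\infty$, uniformly in $\theta$ and $n$. Since $\delta$, $\eta$ and $\bar h$ are arbitrary, $\bar\kappa(P^n,Q^{\lfloor rn\rfloor})\to1$. \qed

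\section{Proof of Theorem~\ref{thm:additive}}

Every mixture of Hellinger divergences is additive, and it is risk monotone by \eqref{eq:lower}. Conversely, let $\Psi$ have both properties. Applying risk monotonicity to $P^n$ and $Q^n$, dividing by $n$ and using Theorem~\ref{thm:exponent}, we get
\[
 \Psi(Q)-\Psi(P)\le\max_\mu[H_Q(\mu)-H_P(\mu)].
\]
Products of continuous experiments are continuous, so the differences $H_Q-H_P$ form a subgroup of $C(\Delta(\Theta))$. The inequality shows that $F(H_Q-H_P)=\Psi(Q)-\Psi(P)$ is well defined and additive on this subgroup, with $F(f)\le\max f$.

Extend $F$ to the rational span, and then by continuity to its closure, where it is linear. By the Hahn-Banach theorem, it extends to all of $C(\Delta(\Theta))$ subject to the same bound. A linear functional bounded above by the maximum is positive and maps $1$ to $1$. It is therefore integration against a probability measure $\pi$. Finally, $\Psi$ and $H$ both vanish on the experiment with a single signal, which gives the representation. \qed

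\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bahadur, R. R. (1967). Rates of convergence of estimates and test statistics. \emph{Annals of Mathematical Statistics} 38, 303--324.
\item Balsubramani, A. (2026). All you need is log. arXiv:2606.27349.
\item Blackwell, D. (1951). Comparison of experiments. \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.
\item Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23, 493--507.
\item Chyzak, F. and F. Nielsen (2019). A closed-form formula for the Kullback-Leibler divergence between Cauchy distributions. arXiv:1905.10965.
\item Farooq, M. U., T. Fritz, E. Haapasalo and M. Tomamichel (2024). Matrix majorization in large samples. \emph{IEEE Transactions on Information Theory} 70. arXiv:2301.07353.
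\item Haapasalo, E. (2025). Barycentric decompositions for extensive monotone divergences. arXiv:2509.18725.
\item Haapasalo, E. (2026). Multivariate majorization of continuous statistical experiments. arXiv:2606.31296.
\item Le Cam, L. (1964). Sufficiency and approximate sufficiency. \emph{Annals of Mathematical Statistics} 35, 1419--1455.
\item Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.
\item Liu, S. L. (2026). Blackwell boundaries. arXiv:2609.35062.
\item Moscarini, G. and L. Smith (2002). The law of large demand for information. \emph{Econometrica} 70, 2351--2366.
\item Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.
\item Puhalskii, A. and V. Spokoiny (1998). On large-deviation efficiency in statistical inference. \emph{Bernoulli} 4, 203--272.
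\item Shtarkov, Yu. M. (1987). Universal sequential coding of single messages. \emph{Problems of Information Transmission} 23, 175--186.
\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\item Torgersen, E. (1991). \emph{Comparison of Statistical Experiments}. Cambridge University Press.
\item Verhagen, F., M. Tomamichel and E. Haapasalo (2024). Matrix majorization in large samples with varying support restrictions. arXiv:2407.16581.
\end{list}

\end{document}
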